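\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Az}{\mathrm{AZ}}
\newcommand{\pN}{p_{\rm N}}\newcommand{\pS}{p_{\rm S}}
\newcommand{\pE}{p_{\rm E}}\newcommand{\pW}{p_{\rm W}}
\newcommand{\En}{\mathcal E}\newcommand{\OO}{\mathcal O}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Proof of the parity rule for local $2\times2$ correlations in the Aztec
diamond, and the location of their maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability $P_H$ that a $2\times2$ square is covered by two
horizontal dominoes in a uniform tiling of the Aztec diamond $\Az(n)$.  Kim,
Yoo, Choi, Kwon, and Won found numerically, for $4\le n\le22$, that the parity
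of $n$ selects the sublattice of squares on which $P_H$ is larger near the
center.  We prove this rule for all $n\ge4$.  More strongly, $P_H\le1/8$ on the
whole of the other sublattice, so the global maximum always lies on the selected
one.  The contrast between the sublattices is asymptotic to $\pm1/(\pi n)$ on all
windows of radius $1\ll R\ll n$.  For odd $n\ge19$ we determine the maximum
exactly; it lies at or diagonally next to the center.  For large even $n$ it
lies on or next to an axis, at distance $\sqrt{n\arccos(2/\pi)}$ up to one
lattice spacing and a vanishing error.  For the $L\times L$ chessboard we prove
that the central edge probability lies alternately above and below $1/4$ for all
even $L$, with deviation asymptotic to $\Gamma(1/4)^2/[2(2\pi)^{3/2}L]$.  Unlike
the Aztec contrast, the chessboard contrast changes sign with the window.
\end{abstract}

\maketitle

\section{Introduction}

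The partition function of the planar dimer model is a Pfaffian or
determinant~\cite{Kasteleyn,TF}, and so is the probability of any local
pattern~\cite{Kenyon97}.  Such formulas give individual values, but they seldom
show which of two probabilities is larger.  That question is natural in the Aztec
diamond $\Az(n)$~\cite{EKLP}, where the local statistics vary from point to point
inside the Arctic circle~\cite{JPS,CEP}.

This paper concerns the probability $P_H$ that an elementary $2\times2$ square is
covered by two horizontal dominoes.  It is a quadratic function of edge
probabilities~\cite{Propp,Kuo}, which are sums of products of Krawtchouk
polynomials~\cite{CEP,Helfgott}.  Its central values are
known~\cite{Ciucu,KRR,Schoenfelder}, as is its algebraic form at any fixed
position~\cite{Schoenfelder}.  Kim \textit{et al.}~\cite{Kim} recently computed
its spatial profile.  For $4\le n\le22$ they found that the parity of $n$
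determines which of two sublattices of squares is favored near the center, and
they tabulated the maxima of $P_H$.  The rule has since been invoked for
artificial spin ice~\cite{Kim2}.  Reference~\cite{Kim} lists four open problems
about it: a derivation of the rule, the decay of the contrast, the position of
the maximum for large even $n$, and the constant in a related $1/L$ law on the
chessboard.

We solve these four problems.  Our results are analytic and fall into three
groups.  First, we prove a pointwise bound that holds in the whole diamond for
every $n$ (Theorem~\ref{thm:order}), and deduce the parity rule and the decay of
the contrast (Theorem~\ref{thm:parity}).  Second, we locate the maxima
(Theorems~\ref{thm:black} and~\ref{thm:even}).  Third, we treat the center of the
chessboard, where the apparent parity rule turns out to depend on the averaging
window (Theorem~\ref{thm:board}).  Section~\ref{sec:known} collects the known
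results that we use, Sec.~\ref{sec:results} contains the statements and proofs,
and Sec.~\ref{sec:discussion} discusses their meaning and their limits.

\section{Background and known results}\label{sec:known}

\subsection{Elementary squares and the two sublattices}

The region $\Az(n)$ is the union of the unit lattice cells whose centers satisfy
$|x|+|y|\le n$.  We label an elementary square by its central vertex
$(x,y)\in\mathbb Z^2$ and put $r^2=x^2+y^2$.  The square lies in $\Az(n)$ when
$|x|+|y|\le n-1$.  If $\pN,\pS,\pE,\pW$ are the probabilities of its upper,
lower, right, and left dominoes, then~\cite{Propp,Kuo}
\begin{equation}\label{eq:local}
P_H=\pN\pS+\pE\pW .
\end{equation}
As in Ref.~\cite{Kim}, a square is black-anchored if $x+y$ is even and
white-anchored otherwise.  The contrast $\Delta_R(n)$ is the mean of $P_H$ over
the black-anchored squares with $r\le R$, minus the mean over the white-anchored
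ones.  Reference~\cite{Kim} takes $R=3$.

We call a square \emph{major} if $x+y\equiv n-1\pmod2$ and \emph{minor}
otherwise.  The major squares are thus the black-anchored ones exactly when $n$
is odd.  Put
\[
N=n-1,\quad j=N/2,\quad J=n/2,\quad S=j(j+1),\quad u=\frac{y+x}2,\quad v=\frac{y-x}2 .
\]
The major squares correspond to $u,v\in\{-j,-j+1,\dots,j\}$.  The symmetries of
the diamond change the signs of $u,v$ and exchange them, so it suffices to
consider $0\le v\le u$.

\subsection{Creation rates and the Krawtchouk matrix}

Let $k_N(a,b)$ be the coefficient of $X^a$ in $(1+X)^{N-b}(1-X)^b$.

\begin{proposition}[Gessel, Ionescu, and Propp; Proposition~2 of Ref.~\cite{CEP}]\label{prop:cr}
Set $\pN(x,y;n)=0$ for squares outside $\Az(n)$.  For a major square, with
$a=j+u$ and $b=j+v$,
\begin{equation}\label{eq:cr}
\pN(x,y;n)-\pN(x,y-1;n-1)=\hf C(u,v),\qquad C(u,v)=2^{-N}k_N(a,b)k_N(b,a).
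\end{equation}
\end{proposition}

Reference~\cite{CEP} writes $b=j-v$, which gives the same creation rate $C$.
The standard identities for Krawtchouk polynomials~\cite{MS} say that
\[
d_{uv}=2^{-j}\binom N{j-v}^{1/2}\binom N{j-u}^{-1/2}k_N(j-u,j-v)
\]
is a symmetric orthogonal matrix, that $C(u,v)=d_{uv}^2$, and that
\begin{equation}\label{eq:rec}
d_{-u,v}=(-1)^{j-v}d_{uv},\qquad
\gamma_{u-1/2}\,d_{u-1,v}+\gamma_{u+1/2}\,d_{u+1,v}=2v\,d_{uv},\qquad
\gamma_h=\sqrt{J^2-h^2}.
\end{equation}
Up to signs, $d$ is the spin-$j$ rotation matrix for the angle $\pi/2$.  Note
that $\gamma_{u\pm1/2}^2=S-u^2\mp u$.  When $v$ is fixed we write $C_s=C(s,v)$.
The index $s$ runs over $j+\mathbb Z$ with $|s|\le j$, and $h$ over
$J+\mathbb Z$.

\subsection{Central values}

Let $\omega_p=4^{-p}\binom{2p}p$.  Near the center, $k_N$ is read off from a power
of $1-X^2$ (compare Refs.~\cite{KRR,Schoenfelder}).  We define $c$ as the entry
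\begin{equation}\label{eq:c}
c=\begin{cases}
C(0,0)=\omega_p^2,& n=4p+1,\\
C(1,0)=\omega_p\omega_{p+1},& n=4p+3,\\
C(\hf,\hf)=\hf\omega_p^2,& n=4p,\ 4p+2.
\end{cases}
\end{equation}
By Stirling's formula, $c=4/(\pi n)+O(n^{-2})$ for odd $n$ and
$c=2/(\pi n)+O(n^{-2})$ for even $n$.

\section{Results: sublattice structure and maxima of $P_H$}\label{sec:results}

\subsection{Method}

A major square of $\Az(n)$ is a minor square of $\Az(n-1)$, provided it lies in
that diamond.  We write $P^+$ and $P^-$ for its two values of $P_H$.  Define, in
$\Az(n)$,
\[
U=\pN+\pE-\pS-\pW,\qquad V=\pN+\pW-\pS-\pE,\qquad t=\pN+\pS-\pE-\pW .
\]
By symmetry, $V(u,v)=U(v,u)$, $U$ is odd in $u$, and $t$ is symmetric and odd in
each variable.  Put $G_h=\gamma_h\,d_{h-1/2,v}\,d_{h+1/2,v}$.  The sums in the
next proposition are of the type found by Helfgott~\cite{Helfgott}; we derive the
form that we need.

\begin{proposition}\label{prop:exact}
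For every major square,
\begin{align}
\pN+\pE&=\sum_{s\le u}C_s,& \pN-\pE&=\sum_{-J<h<u}\frac{G_h}{J-h},\label{eq:sum1}\\
\pW+\pS&=\sum_{s\ge u}C_s,& \pW-\pS&=\sum_{u<h<J}\frac{G_h}{J+h},\label{eq:sum2}
\end{align}
and
\begin{equation}\label{eq:exact}
8P^\pm=(1\pm C)^2+t^2-U^2-V^2 .
\end{equation}
\end{proposition}

\begin{proof}
Each iteration of Eq.~\eqref{eq:cr} lowers $a$, $b$, and $N$ by one.  Summing the
resulting geometric series gives
\[
2\pN=2^{-N}[X^aY^b]\,
\frac{(1+X)^{N-b}(1-X)^{b+1}(1+Y)^{N-a}(1-Y)^{a+1}}{1-X-Y-XY}.
\]
Replacing $a$ by $a-1$ multiplies the fraction by $X(1+Y)/(1-Y)$.  The denominator
therefore cancels in the difference, and
\[
2\pN(u,v)-2\pN(u-1,v)=2^{-N}[k_N(a,b)-k_N(a-1,b)]\,k_N(b,a)
=C+\frac{G_{u-1/2}}{J-u+\frac12}.
\]
The reflection $v\to-v$ turns $\pN$ into $\pE$ and reverses the sign of $G_h$.
This gives Eq.~\eqref{eq:sum1}, and $u\to-u$ gives Eq.~\eqref{eq:sum2}.  The four
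probabilities thus sum to $1+C$, and Eq.~\eqref{eq:local} becomes
Eq.~\eqref{eq:exact} for $P^+$.  By Eq.~\eqref{eq:cr} and its rotations, each
domino of the square has, in $\Az(n-1)$, the probability of the opposite domino
in $\Az(n)$ less $C/2$.  This replaces $1+C$ by $1-C$ and preserves $t^2$, $U^2$,
and $V^2$.
\end{proof}

Since $t=(\pN-\pE)-(\pW-\pS)$, we obtain, with $h=u-\hf$,
\begin{equation}\label{eq:incr}
U(u,v)-U(u-1,v)=C_u+C_{u-1},\qquad t(u,v)-t(u-1,v)=2JG_h/\gamma_h^2 .
\end{equation}
For $u>0$ we also have $U=W+C$, where $W=\sum_{|s|<u}C_s$.

To control $C$ we use a monotone quadratic form, following Sonin's classical
method~\cite{Szego}.  Related forms were applied to Krawtchouk polynomials by
Krasikov~\cite{Krasikov}.  From now on $d$ abbreviates $d_{uv}$ in scalar
formulas.  By Eq.~\eqref{eq:rec} we may define $z=z_{uv}$ through
\begin{equation}\label{eq:z}
\gamma_{u\pm1/2}\,d_{u\pm1,v}=vd\pm z .
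\end{equation}
Put
\[
A^2=S-v^2,\qquad D=A^2-u^2,\qquad \En=DC+z^2,\qquad
\En_h=\gamma_h^2(C_{h-1/2}+C_{h+1/2})-2vG_h .
\]

\begin{lemma}\label{lem:energy}
The functions $z$ and $\En$ are symmetric in $u$ and $v$, and $\En$ is
nonincreasing in $|u|$ and in $|v|$.  Moreover,
\begin{gather}
\En_{u\pm1/2}=\En\mp uC,\qquad \En-uC=2\sum_{s>u}sC_s,\label{eq:energy}\\
\sum_{|s|<h}(A^2-2s^2)C_s=h\En_h+\hf\gamma_h^2(C_{h-1/2}-C_{h+1/2})
\quad(h\ge0),\label{eq:virial}\\
\sum_ss^2C_s=\hf A^2,\qquad
\sum_ss^4C_s=\tfrac38A^4+\tfrac38v^2-\tfrac14A^2 .\label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathsf X$ be the tridiagonal matrix with off-diagonal entries $\gamma_h/2$
and zero diagonal, and let $\mathsf Z=\mathrm{diag}(u)$.  As matrices,
$\mathsf Xd=d\mathsf Z$ and $d\mathsf X=\mathsf Zd$.  Hence
$z=(\mathsf{XZ}-\mathsf{ZX})d=\mathsf Xd\mathsf X-\mathsf Zd\mathsf Z$ is
symmetric.  Also $\sum_ss^kC_s=(\mathsf X^k)_{vv}$, which gives
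Eq.~\eqref{eq:moments}.

Substituting Eq.~\eqref{eq:z} in $\En_h$ gives the first identity in
Eq.~\eqref{eq:energy}.  The second follows by telescoping, because $\En_J=0$, and
it implies the monotonicity.  The right side of Eq.~\eqref{eq:virial} is odd in
$h$.  From $h=u-\hf$ to $h=u+\hf$ its two terms change by $\En-2u^2C$ and
$2DC-\En$.  The total change is $2(A^2-2u^2)C$, which proves
Eq.~\eqref{eq:virial}.
\end{proof}

For odd $n$, Eqs.~\eqref{eq:rec} and~\eqref{eq:c} give $\En(0,0)=Sc$.  For even
$n$, put $\epsilon=(-1)^{j-1/2}$; then $z=(\hf-\epsilon J)d$ at $(\hf,\hf)$.
Consequently
\begin{equation}\label{eq:envelope}
DC\le\En\le\En_{\max},\qquad \En_{\max}=n/\pi+O(1),\qquad
\En_{\max}=Sc\quad(n\text{ odd}).
\end{equation}

\subsection{A bound on the whole diamond}

\begin{theorem}\label{thm:order}
For $0\le v\le u$ we have $\pN\ge\pE$ and $\pW\ge\pS$, that is, $|t|\le V$.  Hence
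\begin{equation}\label{eq:bound}
8P^\pm\le(1\pm C)^2-U^2,
\end{equation}
with equality for $v\le\hf$.  For every $n$, all minor squares of $\Az(n)$ have
$P_H\le1/8$, and every global maximizer of $P_H$ is major.
\end{theorem}

\begin{proof}
Fix $u$ and put $f_\pm(v)=V\pm t$ and $\alpha_\pm=u\pm J$.
Equations~\eqref{eq:incr} and~\eqref{eq:z}, with $u$ and $v$ exchanged, give
\begin{align}
\gamma_{v-1/2}^2\,[f_\pm(v)-f_\pm(v-1)]&=(\alpha_\pm d-z)^2-(v-\hf)^2d^2,\label{eq:back}\\
\gamma_{v+1/2}^2\,[f_\pm(v+1)-f_\pm(v)]&=(\alpha_\pm d+z)^2-(v+\hf)^2d^2.\label{eq:fwd}
\end{align}

\textit{The cases $v<2$.}---At $v=0$ we have $f_\pm=0$, and $dz=0$ by parity.
Since $|\alpha_\pm|\ge\hf$, Eq.~\eqref{eq:fwd} gives $f_\pm(1)\ge0$.  At $v=\hf$
we have $d_{u,-1/2}=\pm d$, so oddness and Eq.~\eqref{eq:incr} give $V=|t|=C$.
There $z$ is one of $(u\pm J)d$, so $\alpha_\pm d+z$ is $2ud$ or $2(u\pm J)d$.
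Each has modulus at least $|d|$, and therefore
$f_\pm(\tfrac32)\ge f_\pm(\hf)\ge0$.

\textit{The function $f_+$.}---For $1\le v\le u-1$, the two increments sum to
\[
f_+(v+1)-f_+(v-1)\ge2d^2\left[\frac{\alpha_+^2}{\gamma_{v-1/2}^2}
-\frac{(v+\frac12)^2}{\gamma_{v+1/2}^2}\right]\ge0 ,
\]
because $\gamma_{v+1/2}^2\le\gamma_{v-1/2}^2\le2\gamma_{v+1/2}^2$ and
$\alpha_+\ge2v+1$.  Thus $f_+\ge0$.

\textit{The function $f_-$.}---Suppose that $v$ is the least value with
$f_-(v)<0$.  Then $v\ge2$ and the right side of Eq.~\eqref{eq:back} is negative.
So $d\ne0$, and $\zeta=-z/d$ satisfies $\zeta<j-u+v$.  Put
$\lambda_s=\int_0^1X^{j+s}(1+X)^{-1}dX$.  Then
$\lambda_{h-1/2}+\lambda_{h+1/2}=1/(J+h)$, while Eq.~\eqref{eq:rec} gives
$G_{s-1/2}+G_{s+1/2}=2vC_s$.  Summation by parts in Eq.~\eqref{eq:sum2} yields
\[
\hf f_-=\lambda_uG_{u+1/2}+2v\sum_{s>u}\lambda_sC_s,\qquad G_{u+1/2}=(v-\zeta)C .
\]
Since $f_-<0$, we must have $\zeta>v$.  Equation~\eqref{eq:energy} then gives
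\[
2\sum_{s>u}sC_s=(S-u^2-u-v^2+\zeta^2)C\ge(j-u)(j+u+1)C .
\]
Using $\lambda_u\le1/(2j)$ and $\lambda_s\ge s/[2j(2j+1)]$, we find
\[
\hf f_-\ge\frac{(j-u)C}{2j}\left[\frac{v(j+u+1)}{2j+1}-1\right]\ge0,
\]
a contradiction.

Equation~\eqref{eq:bound} now follows from Eq.~\eqref{eq:exact}, and it gives
$P^-\le1/8$.  At the square used in Eq.~\eqref{eq:c}, $8P^+$ equals $(1+c)^2$ or
$1+2c$, so some major square has $P_H>1/8$.
\end{proof}

\subsection{Dependence on $n$: the parity rule}\label{subsec:parity}

Let $\chi_R$ be the mean of $(-1)^y$ over the black-anchored squares with
$r\le R$.  For example, $\chi_3=5/13$ and $\chi_{\sqrt{10}}=-1/7$.

\begin{theorem}\label{thm:parity}
(a) For every $n\ge4$, $\operatorname{sgn}\Delta_3(n)=(-1)^{n+1}$.

(b) There is an absolute constant $\rho>0$ such that $\Delta_R(n)$ has this sign
whenever $1\le R\le\rho n$.  Uniformly for $1\le R\le n/4$,
\[
\Delta_R(n)=\frac{(-1)^{n+1}}{\pi n}\left[1+O\!\left(\frac1R+\frac Rn\right)\right].
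\]

(c) For fixed $R\ge1$,
\[
\Delta_R(n)=(-1)^{n+1}\,\frac{2+(-1)^{\lfloor n/2\rfloor}\chi_R}{2\pi n}+O(n^{-2}).
\]
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:order}, it suffices to show that the sum $\Sigma$ of
$8P^+-1$ over the major squares with $r\le3$ is positive.  For odd $n$ these are
$(u,v)=(0,0),(1,0),(1,1),(2,0)$, with multiplicities $1,4,4,4$.  For even $n$ they
are $(\hf,\hf),(\tfrac32,\hf),(\tfrac32,\tfrac32)$, with multiplicities $4,8,4$.
Their values of $C$ follow from Eqs.~\eqref{eq:rec} and~\eqref{eq:z} and the
symmetry of $z$.  We insert them in Eq.~\eqref{eq:exact}, dropping $t^2$ when
$v\ge1$.

For $n\equiv1\pmod4$, $C$ takes the values $c,0,c,c'$, with $c\le\frac14$ and
$c'>0$.  Then $8P^+-1$ is at least $2c+c^2$, $-c^2$, $2c-c^2$, and $-c^2$,
respectively.  Thus $\Sigma\ge c(10-11c)>0$.

For $n\equiv3\pmod4$, $C$ takes the values $0,c,c/S,0$, with $c\le\frac3{16}$ and
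$S\ge12$.  The lower bounds are $0$, $2c$, $-3c^2$, and $-4c^2$.  Thus
$\Sigma\ge4c(2-7c)>0$.

For even $n$, $C$ takes the values
\[
c\le\tfrac18,\qquad c_1=c\,\frac{J-\epsilon}{J+\epsilon},\qquad
c_2=c\left(\frac{J+3\epsilon}{J+\epsilon}\right)^2 .
\]
The lower bounds are $2c$, $2c_1-4cc_1-4c^2$, and $2c_2+c_2^2-2(2c_1+c_2)^2$.
Hence
\[
\Sigma/4\ge c(2-8c)+c_1(4-8c-8c_1)+c_2(2-8c_1-c_2).
\]
For $n\ge6$ we have $c_1\le5c/3$ and $c_2\le9c/4$, so all three brackets are
positive.  For $n=4$ the first two bounds are $\frac14$ and $\hf$.  Since
$8P^+-1\ge-1$ at the third square, $\Sigma\ge1$.

(b), (c) We may assume that $n$ is large.  The minor squares of $\Az(n)$ are
described by $P^-$ at order $n+1$.  At both orders, Eq.~\eqref{eq:envelope} gives
$C=O(1/n)$ in and next to the window.  By Proposition~\ref{prop:exact} and
symmetry, each edge probability changes by $O(1/n)$ under a unit step in $u$ or
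$v$.  Thus $U,V,t=O(R/n)$.  By Eq.~\eqref{eq:cr} and its rotations, they also
differ by $O(1/n)$ between a major square and an adjacent minor one.

It follows that $Q=U^2+V^2-t^2$ is $O(R^2/n^2)$ and differs by $O(R/n^2)$ between
adjacent squares.  Pairing $(x,y)$ with $(x,y+1)$ leaves $O(R)$ squares unpaired,
and each sublattice has a number of squares of order $R^2$.  So the two means of
$Q$ differ by $O(R/n^2)$, and Eq.~\eqref{eq:exact} gives
\begin{equation}\label{eq:contrast}
(-1)^{n+1}\Delta_R(n)=\tfrac14(\bar C_{\rm b}+\bar C_{\rm w})+O(R/n^2).
\end{equation}
Here $\bar C_{\rm b}$ and $\bar C_{\rm w}$ are the means of $C$ over the black- and
white-anchored squares, each taken at the order for which these squares are major.

By Eqs.~\eqref{eq:energy} and~\eqref{eq:envelope}, $\En_h=n/\pi+O(R)$ in the
window.  The definition of $\En_h$ then gives
\[
C(u,v)+C(u+1,v)=\frac4{\pi n}+O(R/n^2),
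\]
and likewise in $v$.  On white-anchored squares $u$ is a half-integer, so each row
of the window has even length and $\bar C_{\rm w}=2/(\pi n)+O(R/n^2)$.  As
$\bar C_{\rm b}\ge0$, this proves the sign statement.  For black-anchored squares
one entry per row is unpaired, so
$\bar C_{\rm b}=2/(\pi n)+O(1/(nR)+R/n^2)$.  This proves (b).  For fixed $R$, the
pair sums and the central value give $C=2[1+(-1)^{j+y}]/(\pi n)+O(n^{-2})$ on
these squares, with $j=\lfloor n/2\rfloor$.  This proves (c).
\end{proof}

In particular, $n|\Delta_3(n)|$ tends to $31/(26\pi)$ along $n\equiv0,1$ and to
$21/(26\pi)$ along $n\equiv2,3\pmod4$.  The leading term is $0.0292$ at $n=13$ and
$-0.0184$ at $n=14$; Ref.~\cite{Kim} reports $0.0300$ and $-0.0187$.

\subsection{Maxima on the central sublattice}

For $u>0$, Eq.~\eqref{eq:bound} reads
\begin{equation}\label{eq:Phi}
8P^+-1\le\Phi:=2C(1-W)-W^2 .
\end{equation}
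To find the maximum over the whole diamond we need lower bounds on $W$.

\begin{lemma}\label{lem:W}
Let $0\le v\le u$, $u\ge2$, and $\eta=u^2/A^2$.  Then
\begin{equation}\label{eq:tail}
1-W\le\frac3{8\eta^2}+\frac3{8u^2}.
\end{equation}
In particular, $\Phi<0$ if $\eta\ge7/8$ and $u\ge7$.  If $\eta\le1$, then
$W\ge KC$, where
\begin{equation}\label{eq:K}
K+1=u(1-\eta)+\eta\,g(u),\qquad g(u)=2-\frac5{4u}+\frac45\Bigl(1-\frac2u\Bigr)^2,
\end{equation}
and therefore
\begin{equation}\label{eq:PhiK}
\Phi\le2C-K(K+2)C^2\le\frac1{K(K+2)} .
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:tail} is Markov's inequality for the fourth moment in
Eq.~\eqref{eq:moments}.  For $\eta\ge7/8$ and $u\ge7$ it gives $W>\hf$.  Since
$2C\le1-W$, we get $\Phi\le1-2W<0$.

Now let $\eta\le1$, $h=u-\hf$, and $\gamma=\gamma_h$.  The right side of
Eq.~\eqref{eq:virial} equals
$\gamma^2[uC_{u-1}+(u-1)C]-2hv\gamma\,d\,d_{u-1,v}$.  Minimizing over $d_{u-1,v}$
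shows that it is at least
\[
\left[(u-1)\gamma^2-\frac{h^2v^2}u\right]C\ge\left[(u-1)D+u^2-\tfrac54u\right]C .
\]
The recurrence at $u-1$ and the Cauchy--Schwarz inequality give
\[
\gamma^2C\le(4v^2+\gamma_{u-3/2}^2)(C_{u-1}+C_{u-2})\le5\gamma^2(C_{u-1}+C_{u-2}),
\]
because $\gamma^2=D+v^2+u$, $\gamma_{u-3/2}^2=\gamma^2+2u-2$, and $D\ge0$.  Hence
$2\sum_{|s|<u}s^2C_s\ge\frac45(u-2)^2C$.  Adding the two bounds in
Eq.~\eqref{eq:virial} gives $W\ge KC$.  The function $g$ is increasing with
$g(2)=11/8$, so $K>0$.  Finally, $\Phi$ is decreasing in $W$.
\end{proof}

\begin{theorem}\label{thm:black}
Let $n\ge4$ be even or $n\ge19$ be odd.  Among black-anchored squares, $P_H$ is
largest exactly at the center for $n\equiv1,2$, and exactly at the four squares
$(x,y)=(\pm1,\pm1)$ for $n\equiv0,3\pmod4$.  For $n=4p,\,4p+1,\,4p+2,\,4p+3$, the
largest values are, respectively,
\[
\frac{1-\omega_p^4}8,\qquad\frac{(1+\omega_p^2)^2}8,\qquad\frac18,\qquad
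\frac{1+2\omega_p\omega_{p+1}}8 .
\]
For odd $n$ these squares are the global maximizers.
\end{theorem}

\begin{proof}
\textit{Even $n$.}---We use $P^-$ at order $n+1$, so $j=n/2$.  For $u\ge1$,
Eq.~\eqref{eq:bound} gives
\begin{equation}\label{eq:minor}
1-8P^-\ge W^2+2C(1+W).
\end{equation}
This is positive, since by Eq.~\eqref{eq:rec} two consecutive entries of a column
of $d$ cannot both vanish.  If $j$ is odd, the center has $C=0$ and $P^-=1/8$, so
it is the only maximizer.

Let $j$ be even.  Then $1-8P^-$ equals $c^2$ at $(1,0)$ and $2c-c^2$ at $(0,0)$,
and it is at least $2c$ at $(1,1)$.  For $u\ge2$ we show that the right side of
Eq.~\eqref{eq:minor} exceeds $c^2$.  By Eq.~\eqref{eq:rec}, $C(0,v)$ is strictly
increasing along even $v\ge0$.  So for even $v$ we have $W>c$, except at $(2,0)$,
where $W=c$ and $C>0$.  For odd $v$, the symmetry of $z$ at $(0,v)$ gives
$SC(1,v)=[S-v(v+1)]\,C(0,v+1)$.  Hence $W\ge2C(1,v)>c$ if $v(v+1)\le S/2$.
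Otherwise $v\ge3$, $j\ge4$, and $A^2<v^2+2v$.  The second moment then gives
$1-W\le A^2/(2u^2)<5/6$, so $W>1/6>9/64\ge c$.

\textit{Odd $n$.}---Here $j\ge9$ and $\sigma:=\sqrt S>9.48$.  By
Theorem~\ref{thm:order} only major squares need be considered.  The values of $C$
in Sec.~\ref{subsec:parity} show that the stated square is the only maximizer
among those with $u\le1$, and that it has $8P^+-1\ge2c$.  It remains to prove that
$\Phi<2c$ for $u\ge2$.

The sequence $(p+\frac14)\omega_p^2$ is increasing, as the ratio of consecutive
terms shows, and it exceeds $0.3179$ at $p=5$.  For even $j\ge10$ this gives
$c\ge0.6358/J$.  For odd $j\ge9$ it gives $c\ge0.6358(j+1)/[j(j+\frac32)]$.  In
both cases
\[
c\ge0.635/\sigma .
\]
We distinguish four ranges of $\eta$.

(i) Let $\eta\le1/8$.  Then $K+1\ge\frac78u+\frac{11}{64}$, so
$K(K+2)\ge\frac23u^2$ for $u\ge2$.  Suppose that $\Phi\ge2c$.  Then $C>c$, and
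Eqs.~\eqref{eq:PhiK} and~\eqref{eq:envelope} give
\[
\tfrac23u^2C^2\le2(C-c)\le\frac{2(u^2+v^2)C}S\le\frac{4u^2C}S .
\]
Thus $SC\le6$, contradicting $Sc\ge0.635\,\sigma>6$.

In the other ranges we use $u\ge\sigma\sqrt{\eta/(1+\eta)}$, which follows from
$v\le u$.  As $u$ is an integer, $\eta\ge1/8$ forces $u\ge4$ and $g\ge1.88$, while
$\eta\ge0.7$ forces $u\ge7$ and $g\ge2.22$.  Moreover,
\begin{equation}\label{eq:concave}
K+1\ge\sigma(1-\eta)\sqrt{\eta/(1+\eta)}+\eta g .
\end{equation}
With $g$ replaced by a constant, the right side is concave in $\eta$, so it is
enough to examine the endpoints of an interval.

(ii) Let $1/8\le\eta\le4/5$.  Splitting the interval at $0.7$, we find that $K+1$
is at least the minimum of
\[
0.291\sigma+0.23,\qquad0.192\sigma+1.31,\qquad0.133\sigma+1.77 .
\]
At $\sigma=9.48$ the square of each exceeds $1+0.79\sigma$ and has derivative
greater than $0.79$.  By convexity the inequality persists for larger $\sigma$.
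Hence $\Phi<1/(0.79\sigma)<2c$.

(iii) Let $4/5\le\eta\le7/8$.  Equation~\eqref{eq:concave} gives
$K\ge0.085\sigma+0.94$, and Eq.~\eqref{eq:tail} gives $W\ge0.4$.  Therefore
$\Phi\le2W(1-W)/K-W^2\le1/(2K)-0.16$.  This is less than $2c$, because
\[
K(0.16+2c)\ge(0.085\sigma+0.94)(0.16+1.27/\sigma)
\ge0.258+2\sqrt{0.0136\times1.19}>\hf .
\]

(iv) For $\eta\ge7/8$, Lemma~\ref{lem:W} gives $\Phi<0$.
\end{proof}

For odd $5\le n\le17$, the same conclusion is recorded in the double-precision
data of Table~II of Ref.~\cite{Kim}.

\subsection{The global maximum for even $n$}

We first find the profile on the scale $\sqrt n$.  Fix a constant $B$ and consider
the box $|u|,|v|\le B\sqrt n$.  We write $\OO_\alpha$ for a function that is
$O(n^\alpha)$ in the box and changes by $O(n^{\alpha-1/2})$ when $x$ or $y$
changes by $2$.  Orders add under multiplication, and any $O(n^{\alpha-1/2})$
function is $\OO_\alpha$.  The leading oscillation of $C$ is known from the
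saddle-point analysis in Ref.~\cite{CEP}.  To single out lattice points we also
need control of the increments of the remainder.

\begin{proposition}\label{prop:profile}
Put $\theta=(y^2-x^2)/n$ and $\Theta=\theta+\pi(y+j)$.  Then
\begin{equation}\label{eq:profile}
P^\pm=\frac18\pm\frac{1+\cos\Theta}{2\pi n}-\frac{r^2}{\pi^2n^2}+\OO_{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma=\gamma_{u+1/2}$ and $\beta=\sqrt{\gamma^2-v^2}$.
Equation~\eqref{eq:z} gives the exact rotation
\[
\beta d_{u+1,v}+iz_{u+1,v}=-i\,e^{i\arcsin(v/\gamma)}(\beta d_{uv}+iz_{uv}).
\]
At both sites $\beta=\sqrt D\,[1+O(n^{-3/2})]$, and
$\arcsin(v/\gamma)=v/J+O(n^{-3/2})$.  So $\psi=\sqrt D\,d+iz$ satisfies
\[
\psi(u+1,v)^2=-e^{2iv/J}\psi(u,v)^2\,[1+O(n^{-3/2})],
\]
and by symmetry the corresponding relation in $v$.  The function $e^{i\Theta}$
obeys both relations without error.  At $(0,0)$ we have $\psi^2=(-1)^jSc$, and at
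$(\hf,\hf)$ we have $\psi^2=-2i\epsilon J^2c\,[1+O(1/n)]$.  In either case
$\psi^2=(n/\pi)e^{i\Theta}[1+O(1/n)]$ at the starting point.  Thus
$\psi^2=(n/\pi)e^{i\Theta}(1+\OO_{-1})$ throughout the box.  Since
$D=n^2/4+\OO_1$,
\[
C=\frac{2(1+\cos\Theta)}{\pi n}+\OO_{-2},\qquad \En=\frac n\pi+\OO_0,\qquad dz=\OO_0 .
\]

For $u>0$, average Eq.~\eqref{eq:virial} over $h=u\pm\hf$.  This gives
\[
A^2U=u\En-v\,dz-uC+2\sum_{|s|\le u}{}'\,s^2C_s ,
\]
where the prime halves the terms $s=\pm u$.  The part of the sum containing
$\cos\Theta$ is an alternating sum of a sequence whose size and total variation
are $O(1)$.  The sum is therefore $4u^3/(3\pi n)+O(1)=\OO_{1/2}$.  Hence
$U=4u/(\pi n)+\OO_{-3/2}$, for all $u$ by oddness, and similarly for $V$.

Finally, $G_{u\pm1/2}=vC\pm dz$ gives
\[
2G_{u-1/2}=v(C_u+C_{u-1})-(dz)_{u,v}+(dz)_{u-1,v}.
\]
By Eq.~\eqref{eq:incr}, $t+dz/J$ changes by $O(n^{-3/2})$ under a unit step in
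$u$, and by symmetry also in $v$.  It is $O(1/n)$ at the center, so $t=\OO_{-1}$.
Substitution in Eq.~\eqref{eq:exact} completes the proof.
\end{proof}

\begin{theorem}\label{thm:even}
Let $w=\arccos(2/\pi)=0.8806\ldots$.  For all sufficiently large even $n$, every
global maximizer of $P_H$ is, up to a symmetry of the diamond,
\[
(0,y)\text{ with $y$ odd, if }n\equiv2\!\!\pmod4;\qquad
(1,y)\text{ with $y$ even, if }n\equiv0\!\!\pmod4 .
\]
In both cases $|y-\sqrt{wn}|\le1+O(n^{-1/2})$, and
\[
\max P_H=\frac18+\frac1n\left(\frac{1+\sin w}{2\pi}-\frac w{\pi^2}\right)+O(n^{-2})
=\frac18+\frac{0.1926\ldots}{n}+O(n^{-2}).
\]
\end{theorem}

\begin{proof}
A maximizer is major by Theorem~\ref{thm:order}.  If $u\ge8\sqrt n$ and
$0\le v\le u$, Lemma~\ref{lem:W} gives either $\Phi<0$, or
$K+1\ge u/8\ge\sqrt n$ and so $\Phi\le1/(n-1)$.  The square $(x,y)=(0,1)$ has
$8P^+-1=2c\sim4/(\pi n)$, which is larger.  All maximizers therefore lie in the
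box with $B=8$, and we apply Proposition~\ref{prop:profile} with $B=9$.

By symmetry take $y>|x|$, so that $\theta>0$ and $r^2=n\theta+2x^2$.  With
$\tau=(-1)^{y+n/2}$ we have $\cos\Theta=\tau\sin\theta$, and
\[
n\bigl(P_H-\tfrac18\bigr)=\phi_\tau(\theta)-\frac{2x^2}{\pi^2n}+\OO_{-1},\qquad
\phi_\tau(\theta)=\frac{1+\tau\sin\theta}{2\pi}-\frac\theta{\pi^2}.
\]
On $\theta\ge0$, $\phi_+$ has a unique global maximum at $w$, and it is
nondegenerate.  The maximum of $\phi_-$ is $\phi_-(0)=1/(2\pi)<\phi_+(w)$.  There
are major squares with $\tau=1$, $|x|\le1$, and $\theta=w+O(n^{-1/2})$, and on them
the right side is $\phi_+(w)+O(1/n)$.  So every maximizer has $\tau=1$, $x=O(1)$,
and $y=\sqrt{wn}+O(1)$.

The squares with these properties are connected by a bounded number of steps of
length $2$ in $x$ and $y$.  On them the term $\OO_{-1}$ is constant up to
$O(n^{-3/2})$.  Expanding $\phi_+$ about $w$ gives
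\[
n^2P_H=\text{const}-\frac{w\sin w}\pi\bigl(y-\sqrt{wn}\bigr)^2
-\frac{2x^2}{\pi^2}+O(n^{-1/2}),
\]
where the constant depends only on $n$.  The conditions that $\tau=1$ and that
$x+y$ be odd fix the parities of $x$ and $y$.  Maximizing under these constraints
proves the theorem.
\end{proof}

\subsection{Comparison with the square chessboard}

Consider the $L\times L$ board with $L=2m$.  Put $M=L+1$ and
$a_k=\cos(2\pi k/M)$.  Let $P_e(L)$ be the probability of an edge of the central
square, and measure $(x,y)$ from the center of the board.  The scaling limit of
the coupling function in domains of this kind is known~\cite{Kenyon00,Russkikh}.
Here we evaluate one sum exactly, which also gives the sign at every finite size.

\begin{theorem}\label{thm:board}
For every even $L$,
\begin{equation}\label{eq:board}
P_e(L)-\frac14=\frac{(-1)^{m+1}}M\sum_{l=1}^m
\frac{(1-a_l)\sqrt{1+a_l^2}}{\cosh(M\arsinh a_l)} .
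\end{equation}
All terms are positive, so $P_e(L)-\frac14$ has the sign $(-1)^{m+1}$.  As
$L\to\infty$,
\[
\Bigl|P_e(L)-\frac14\Bigr|=\frac\kappa L+O(L^{-2}),\qquad
\kappa=\sum_{k\ge0}\sech\bigl[(k+\hf)\pi\bigr]
=\frac{\Gamma(1/4)^2}{2(2\pi)^{3/2}}=0.4173\ldots .
\]
For fixed $R\ge1$, the contrast is $(-1)^{m+1}\kappa\chi_R/L+O(L^{-2})$.
\end{theorem}

\begin{proof}
Label the cells by $1\le p,q\le L$ and put $\vartheta_k=\pi k/M$.  The Kasteleyn
matrix with horizontal weights $1$ and vertical weights $i$ is diagonalized by
sines, with eigenvalues
$2\cos\vartheta_k+2i\cos\vartheta_l$~\cite{Kasteleyn,Kenyon97}.  The edge from
$(p,q)$ to $(p+1,q)$ therefore has probability
\[
H(p,q)=\frac2{M^2}\sum_{k,l=1}^L
\frac{\cos\vartheta_k\,\sin(p\vartheta_k)\sin[(p+1)\vartheta_k]\,\sin^2(q\vartheta_l)}
{\cos^2\vartheta_k+\cos^2\vartheta_l}.
\]
Write $2p=M+\mu$ and $2q=M+\nu$, with $\mu,\nu$ odd.  Let $T_\nu$ be the Chebyshev
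polynomial, and let $\Pi_\mu$ be the even polynomial with
$\Pi_\mu(\cos\vartheta)=\sin\vartheta\sin\mu\vartheta$.  The numbers
$(-1)^k\cos\vartheta_k$ are a permutation of $a_1,\dots,a_L$.  Hence
\[
H(p,q)-H(p-1,q)=\frac1{M^2}\sum_{k,l=0}^{M-1}
\frac{a_k\Pi_\mu(a_k)\,[1-T_\nu(a_l)]}{a_k^2+a_l^2},
\]
where the added terms with $k=0$ or $l=0$ vanish.

For real $b$, the quotient $a[\Pi_\mu(a)-\Pi_\mu(ib)]/(a^2+b^2)$ is an odd
polynomial in $a$ of degree less than $M$, so it sums to zero over the $a_k$.  The
$a_k$ are the roots of $T_M-1$, with multiplicity, and
$T_M(ib)=i(-1)^m\sinh(M\arsinh b)$.  Thus
\[
\sum_k\frac{a_k}{a_k^2+b^2}=-\operatorname{Re}\frac{T_M'(ib)}{T_M(ib)-1}
=\frac{(-1)^mM}{\sqrt{1+b^2}\,\cosh(M\arsinh b)},
\]
and
\begin{equation}\label{eq:diff}
H(p,q)-H(p-1,q)=\frac{(-1)^m}M\sum_{l=1}^L
\frac{\Pi_\mu(ia_l)\,[1-T_\nu(a_l)]}{\sqrt{1+a_l^2}\,\cosh(M\arsinh a_l)} .
\end{equation}
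At the cell $(m,m)$, reflection in the diagonal shows that the left side is
$2P_e-\hf$.  There $\mu=\nu=-1$ and $\Pi_{-1}(ia)=-(1+a^2)$.  Together with
$a_l=a_{M-l}$, this gives Eq.~\eqref{eq:board}.

The numbers $|a_l|$ are $\sin[(k+\hf)\pi/M]$ for $0\le k<m$, each taken twice.  For
these, $M\arsinh|a_l|$ is at least $k$ and equals $(k+\hf)\pi+O((k+1)^3/M^2)$.  For
fixed $\mu,\nu$, the numerator in Eq.~\eqref{eq:diff} is
$\sin(\mu\pi/2)+O(|a_l|)$.  Hence
\[
H(p,q)-H(p-1,q)=(-1)^{p+1}2\kappa/L+O(L^{-2})
\]
at bounded distance from the center.  This gives the asymptotics of $P_e$.  The
closed form of $\kappa$ is the Fourier series of the Jacobi function
$\mathrm{cn}$~\cite{DLMF}, evaluated at the origin for modulus $1/\sqrt2$.

Up to $O(L^{-2})$, it follows that $H(p,q)=\frac14+(-1)^{p+1}\kappa/L+e(q)$ for
some function $e$ with $e(m)=0$.  The vertical edges are given by exchanging $p$
and $q$.  The four edges at the cell $(m,q)$ have total probability one, so
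$e(q)=O(L^{-2})$.  Equation~\eqref{eq:local} now yields
\begin{equation}\label{eq:boardprofile}
P_H=\frac18+\frac{(-1)^{m+1}\kappa}{2L}\bigl[(-1)^x+(-1)^y\bigr]+O(L^{-2}).
\end{equation}
The bracket vanishes on white-anchored squares and equals $2(-1)^y$ on
black-anchored ones.
\end{proof}

For $L=2$ and $4$, Eq.~\eqref{eq:board} gives $P_e=\hf$ and $\frac16$, in agreement
with the enumerations in Ref.~\cite{Kim}.

\section{Discussion}\label{sec:discussion}

Reference~\cite{Kim} related the parity rule to the saddle curvature of the mean
height.  By Proposition~\ref{prop:exact}, that curvature is exactly $4(-1)^nC$,
with $C$ taken at order $n$ on major squares and at order $n+1$ on minor ones.  It
never changes sign, because $C$ is a square~\cite{CEP}.  This fact alone does not
bound $P_H$, since $t^2$ enters Eq.~\eqref{eq:exact} with a positive sign.  The
additional ingredient is the ordering $|t|\le V$.

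Equation~\eqref{eq:profile} explains why the maximum leaves the center for even
$n$.  For odd $n$, the oscillating term has a crest at the center on half of the
major squares.  For even $n$ it is a quarter period away from a crest, and it
grows with $|y^2-x^2|/n$.  This gain competes with the loss $r^2/(\pi n)^2$, and
the two balance at $r$ of order $\sqrt n$.  The outward steps of the maximizer
seen in Ref.~\cite{Kim} therefore continue indefinitely, in both even residue
classes.  Theorem~\ref{thm:even} also accounts for the observed multiplicities
four and eight.

The chessboard behaves differently.  In Eq.~\eqref{eq:boardprofile}, the
correction of order $1/L$ alternates within the black-anchored sublattice and has
mean zero there.  The sign observed at $R=3$ holds for large $L$ because
$\chi_3>0$, and it reverses at $R=\sqrt{10}$.  In the Aztec diamond the term
$\chi_R$ is added to a uniform contribution that it cannot overcome.  Of the two
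regions, only the Aztec diamond has a parity rule independent of the window.

Some points remain unproved.  For the seven odd orders $5\le n\le17$, the exact
position of the maximum still rests on the numerical table of Ref.~\cite{Kim}.  We
have not made the threshold in Theorem~\ref{thm:even} or the constant $\rho$
explicit.  In particular, we do not cover the second window of Ref.~\cite{Kim},
$R=n/(2\sqrt2)$.  Nor have we treated the corner maxima of the chessboard or
boards of odd side.

\section{Conclusion}

The parity rule for $2\times2$ correlations holds in every Aztec diamond of order
at least four.  Behind it is a pointwise fact: one sublattice never exceeds the
bulk value $1/8$, while the other carries the global maximum.  The contrast decays
as $1/n$ with explicit constants.  The maximum stays at or next to the center for
odd $n$, and recedes along the axes as $\sqrt{n\arccos(2/\pi)}$ for even $n$.  At
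the center of the chessboard, the $1/L$ correction has an explicit amplitude and a
staggered pattern that favors neither sublattice on average.

\end{document}
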